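\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.4cm]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Br}{Bar}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\es}{\varnothing}
\def\Ai{$A_\infty$}
\def\lto{\longrightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Recognizing the tensor product of filtered $A_\infty$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Amorim's two main theorems on the tensor product of filtered \Ai-algebras. The first states its invariance, its monoidal properties and its agreement with the product of Markl and Shnider. The second is a criterion in terms of commuting subalgebras. Our argument rests on the cohomology of one universal dg-algebra and involves no sums over trees. It proves the criterion under weaker hypotheses, and the comparison for every diagonal of the \Ai-operad.
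\end{abstract}

\section{Introduction}

This paper concerns the tensor product of filtered \Ai-algebras, the curved algebras of Lagrangian Floer theory \cite{FOOO}. In the absence of curvature, a tensor product can be obtained from a diagonal on the associahedra. This was done by Saneblidze and Umble \cite{SU}, by Markl and Shnider \cite{MS} and by Loday \cite{Lod}. For the filtered case Amorim \cite{Am} attached to each unital algebra $A$ a quasi-isomorphic filtered dg-algebra $End_A$, and set
$$A\otimes_\infty B:=End_A\otimes End_B .$$
Other constructions have appeared since. Fukaya \cite[Section 16]{Fuk} uses bi-functors and a Yoneda embedding, Lipshitz, Ozsv\'ath and Thurston \cite{LOT} extend diagonals to weighted algebras, and Ornaghi \cite{Orn} treats \Ai-categories by means of bar and cobar constructions.

Our aim is to simplify the proofs of the two main theorems of \cite{Am}. We write $\simeq$ for the existence of a quasi-isomorphism. The first is \cite[Theorem 1.1]{Am}.

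\begin{thm}\label{main1}
For unital filtered \Ai-algebras over a field $\KK$ the following hold.
\begin{enumerate}
\item $A_1\simeq A_2$ and $B_1\simeq B_2$ imply $A_1\otimes_\infty B_1\simeq A_2\otimes_\infty B_2$.
\item $A\otimes_\infty\KK\simeq A$.
\item $A\otimes_\infty B\simeq B\otimes_\infty A$.
\item $A\otimes_\infty(B\otimes_\infty C)\simeq(A\otimes_\infty B)\otimes_\infty C$.
\item If $A$ and $B$ are flat, then $A\otimes_\infty B$ is quasi-isomorphic to the product defined by any diagonal of the \Ai-operad, in particular to the product $A\otimes_{SU}B$ of \cite{MS}.
\end{enumerate}
\end{thm}

The second, \cite[Theorem 1.2]{Am}, is the algebraic input to the K\"unneth theorem for Fukaya algebras \cite{Am2}. We prove it in the following form, where $\Sh$ is the shuffle product.

\begin{thm}\label{main2}
Let $A$ and $B$ be subalgebras of a unital filtered \Ai-algebra $C$. Suppose that $\m_0^C=\m_0^A+\m_0^B$, and that
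$$\m^C_{r+s}\big(\Sh(a_1\cdots a_r\otimes b_1\cdots b_s)\big)=0\qquad\text{for } r,s\geq1,\ a_i\in A,\ b_j\in B .$$
If the map $K(a\otimes b)=(-1)^{|a|}\m^C_{2,0}(a,b)$ is a quasi-isomorphism of $\m_{1,0}$-complexes $A\otimes B\to C$, then there is a strict unital quasi-isomorphism $A\otimes_\infty B\to C$.
\end{thm}

Commuting subalgebras in the sense of \cite{Am} satisfy the first two hypotheses (Remark \ref{compare}). Condition (c) of \cite[Definition 5.2]{Am} and the injectivity of $K$, both assumed there, turn out to be unnecessary.

In \cite{Am} there are three separate arguments. Invariance comes from explicit formulas for tensor products of homomorphisms. The comparison with \cite{MS} comes from evaluating a homotopy transfer tree by tree, with signs. The criterion comes from a further endomorphism algebra $End_{A,B}$, with its own contracting homotopy and Yoneda map.

We characterize the tensor product instead. A \emph{pairing} of $A$ and $B$ into a dg-algebra $D$ is a unital twisting cochain on the tensor product of the two bar constructions. Like a bilinear map, it induces a chain map $A\otimes B\to D$. We show that $D\simeq A\otimes_\infty B$ whenever this chain map is a quasi-isomorphism (Theorem \ref{recognition}). There is a universal pairing, so only one cohomology computation is needed, and it reduces to the contractibility of a poset. Parts 1--4 of Theorem \ref{main1} and Theorem \ref{main2} follow by writing down pairings. Part 5 follows from the naturality of diagonals.

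The tools have a long history. Pairings are the one-object case of \Ai-bi-functors \cite{BLM,Fuk}, and the universal algebra is a curved cobar construction as in \cite{Pos}. Proposition \ref{kunneth} is a form of Milgram's theorem on the cobar construction of a tensor product \cite{Mil}; Holstein and Lazarev \cite{HL} have a version for dg-categories. The algebra $End_A$, the Yoneda argument (see also \cite{Sei}) and the idea of using shuffles are taken from \cite{Am}. The algebra $M_A$ of Section 4 is a mapping path object, modelled on the interval of \cite{FOOO} and on Keller's triangular algebras \cite{Kel}. What we add is the observation that these tools suffice, also in the presence of curvature and units. We prove all that we use, apart from an elementary fact about posets. We do not revisit the tree formula or the results on bounding cochains \cite[Theorems 4.1 and 1.3]{Am}.

Section 2 contains background on filtered \Ai-algebras. In Section 3 we prove the recognition theorem and parts 1--4 of Theorem \ref{main1}. Section 4 treats part 5, and Section 5 treats Theorem \ref{main2}.

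\medskip
\noindent{\bf Conventions:} Fix a submonoid $G\subset\mathbb R_{\geq0}\times2\mathbb Z$, with projections $E$ and $\mu$, such that each $E^{-1}[0,c]$ is finite. A finite sum of such monoids is again one, so a single $G$ serves for all the algebras in a given statement. A \emph{map} of graded vector spaces is a formal series $f=\sum_{\beta\in G}T^\beta f_\beta$ of $\KK$-linear maps, where $T^\beta$ has degree $\mu(\beta)$. Maps are composed as power series, and the term with $\beta=0$ is the \emph{constant term}. Elements may also be such series. We follow the Koszul sign rule. The degree of $a\in A$ is $|a|$, and the degree of a word $w=a_1\cdots a_k\in A[1]^{\otimes k}$ is $\|w\|=\sum(|a_i|-1)$. The empty word is $\es$, and coproducts are written $\Delta w=\sum w'\otimes w''$.

\section{Filtered \Ai-algebras}

\subsection{Algebras and homomorphisms}

Let $\Br A=\bigoplus_{k\geq0}A[1]^{\otimes k}$ be the tensor coalgebra, with counit $\ep$ and projection $\pr$ to $A[1]$. For a map $f$ on $\Br A$, we write $f_{k,\beta}$ for the restriction of $f_\beta$ to words of length $k$. A map $f:\Br A\to A'[1]$ of degree $0$ with $f_{0,0}=0$ is the projection of a unique coalgebra map $\hat f$. A coderivation along a coalgebra map $F$ with target $\Br A'$ is also determined by its projection $o$: it sends $w$ to $\sum\pm F(w')\,o(w'')\,F(w''')$.

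A \emph{filtered \Ai-algebra} is a graded vector space $A$ with a map $\m:\Br A\to A[1]$ of degree $1$ such that $\m_{0,0}=0$ and the associated coderivation $\delta$ has square zero. It is \emph{flat} if $\m_0=\m(\es)$ vanishes. As a complex, $A$ always carries the differential $\m_{1,0}$. A \emph{unit} is a nonzero constant element $e$ of degree $0$ such that, for all words $u,v$,
\begin{equation}\label{unit}
\m(uev)=\ep(u)\pr(v)-(-1)^{\|u\|}\ep(v)\pr(u).
\end{equation}
Call a word \emph{degenerate} if it contains $e$ and has length at least two. In $\delta(uev)$ the products of $e$ with its two neighbours cancel when both are present, so
\begin{equation}\label{deltaunit}
\delta(uev)=\ep(u)v-(-1)^{\|u\|}\ep(v)u+(\text{degenerate words retaining this letter }e).
\end{equation}

A map $f$ as above is \emph{unital} if $f(e)=e$ and $f$ kills degenerate words. In that case $\hat f(uev)=\hat f(u)\,e\,\hat f(v)$, and hence
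\begin{equation}\label{funit}
\m\hat f(uev)=\ep(u)f(v)-(-1)^{\|u\|}\ep(v)f(u)=f\delta(uev).
\end{equation}
We call $f$ a \emph{homomorphism} if $\m\hat f=f\delta$. A homomorphism is \emph{strict} if $f(\es)=0$, \emph{naive} if $f_{1,0}$ is its only component, and a \emph{quasi-isomorphism} if $f_{1,0}$ is one. These are the definitions of \cite{FOOO,Am}. Except in Section 4, algebras and homomorphisms are unital.

\subsection{Twisting cochains}

A \emph{filtered dg-algebra} is a graded associative $\KK$-algebra $D$ with unit, together with a derivation $d$ of degree $1$ and an element $W$ of degree $2$ without constant term, such that $d^2=[W,\cdot\,]$ and $dW=0$. It is a filtered \Ai-algebra with
$$\m_0=-W,\qquad\m_1=-d,\qquad\m_2(a,b)=(-1)^{|a|}ab .$$
The tensor product $D\otimes D'$ has the usual product and derivation, and curvature $W\otimes1+1\otimes W'$.

Let $\cC$ be $\Br A$ or the tensor product of coalgebras $\Br A\otimes\Br B$. Maps $\cC\to D$ form an algebra under the convolution $(f*g)(w)=\sum(-1)^{|g|\|w'\|}f(w')g(w'')$. The operator $\partial f=df-(-1)^{|f|}f\delta$ is a derivation of this algebra, and
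\begin{equation}\label{dd}
\partial^2f=d^2f-f\delta^2 .
\end{equation}
A \emph{twisting cochain} is a map $\tau:\cC\to D$ of degree $1$ such that $\tau(\es)$ has no constant term and
\begin{equation}\label{MC}
W\ep+\partial\tau+\tau*\tau=0 .
\end{equation}
It is \emph{strict} if $\tau(\es)=0$. For $\cC=\Br A$, equation \eqref{MC} is the equation for a homomorphism $A\to D$.

Given $b\in D$ of degree $1$ without constant term, let $D^b=(D,\ d+[b,\cdot\,],\ W+db+b^2)$. Expanding \eqref{MC} shows that $\tau$ is a twisting cochain into $D^b$ if and only if $\tau+b\ep$ is one into $D$. Applied to the identity of $D^b$, this gives a quasi-isomorphism $D^b\to D$ with components $f_0=b$ and $f_1=id$.

\subsection{Inverting quasi-isomorphisms}

This subsection contains the standard perturbation and obstruction arguments \cite{FOOO,FOOOcan,LH}. They serve only to replace a chain of quasi-isomorphisms by a single one. We give the proofs because strictness needs some care (Remark \ref{strictfails}). Inductions run over the pairs $(k,\beta)$, where $(k',\beta')$ is \emph{lower} than $(k,\beta)$ if $E(\beta')<E(\beta)$, or if $\beta'=\beta$ and $k'<k$.

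\begin{lem}\label{transfer}
Let $X$ be a filtered \Ai-algebra and $V\subset X$ a subcomplex containing $e$ whose inclusion is a quasi-isomorphism. Then $V$ has a filtered \Ai-structure, and there is a homomorphism $\varphi:V\to X$ with $\varphi_{1,0}$ the inclusion. If $V$ contains every $\m_{0,\beta}$, then $\varphi$ can be taken strict.
\end{lem}
\begin{proof}
Put $\ell=\m_{1,0}$ and $\m_+=\m-\ell\pr$. Splitting off an acyclic complement of $V$ gives a projection $p:X\to V$ and a homotopy $h$ with $p-id=\ell h+h\ell$ and $h|_V=ph=h^2=0$. Define maps on $\Br V$ by
$$\varphi=\pr+h\,\m_+\hat\varphi,\qquad\eta=\ell\pr+p\,\m_+\hat\varphi .$$
This is a recursion, since a component of $\m_+\hat\varphi$ involves only lower components of $\varphi$. Let $\delta_\eta$ be the coderivation of $\eta$, and let $o=\m\hat\varphi-\varphi\delta_\eta$. From $\m\delta=0$ we get $\ell\m_+=-\m_+\delta$, so
$$o=(\eta-h\ell\m_+\hat\varphi)-(\eta+h\m_+\hat\varphi\delta_\eta)=h\m_+(\delta\hat\varphi-\hat\varphi\delta_\eta).$$
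The last bracket is the coderivation along $\hat\varphi$ with projection $o$. Hence $o=0$ by induction. As $\hat\varphi$ is injective, it follows that $\delta_\eta^2=0$.

If $\varphi$ is unital in lower components, then $\m_+\hat\varphi(uev)$ is given by the middle term of \eqref{funit}. Since $h\varphi=0$ and $p\varphi=\pr$, induction shows that $\varphi$ is unital and that $\eta$ satisfies \eqref{unit}. If $h(\m_0)=0$, the recursion gives $\varphi(\es)=0$.
\end{proof}

\begin{lem}\label{retract}
A quasi-isomorphism $j:V\to Z$ with $j_{1,0}$ injective has a left inverse $r:Z\to V$. If $j$ is strict, so is $r$.
\end{lem}
\begin{proof}
Regard $V$ as a subcomplex of $Z$ through $j_{1,0}$. We construct a unital $r$ such that $r\hat j=\pr$ and such that $o=\m\hat r-r\delta$ vanishes. Suppose this has been achieved in components lower than $(k,\beta)$. Unitality prescribes $r_{k,\beta}$ on words containing $e$, and the equation $r\hat j=\pr$ prescribes it on words in $V$. The two prescriptions agree where both apply, because $j$ is unital. Choose any extension.

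Then $o_{k,\beta}$ kills words containing $e$, by \eqref{funit}. It kills words in $V$, because $o\hat j$ is the corresponding error term of $r\hat j$. So it is defined on the complex
$$Q=(Z/\KK e)[1]^{\otimes k}\big/(V/\KK e)[1]^{\otimes k},$$
which is acyclic. The coderivation $O=\delta\hat r-\hat r\delta$ has projection $o$ and satisfies $\m O+o\delta=0$. The $(k,\beta)$ component of this identity says that $o_{k,\beta}$ is a cocycle in $\Hom(Q,V[1])$. It is therefore the coboundary of some $\xi$, and replacing $r_{k,\beta}$ by $r_{k,\beta}-\xi$ completes the step. Finally, if $j$ is strict, then $r(\es)=r\hat j(\es)=0$.
\end{proof}

\begin{prop}\label{invert}
Let $f:X\to Z$ be a quasi-isomorphism.
\begin{itemize}
\item[{\bf(a)}] There is a quasi-isomorphism $Z\to X$.
\item[{\bf(b)}] It can be taken strict if $f$ is strict and $f_{1,0}$ is injective on a subcomplex $V$ as in Lemma \ref{transfer} that contains every $\m_{0,\beta}$.
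\end{itemize}
\end{prop}
\begin{proof}
Whenever $f_{1,0}|_V$ is injective, Lemma \ref{retract} gives a left inverse $r$ of $f\circ\varphi$, and $\varphi\circ r$ is a quasi-isomorphism $Z\to X$. This proves (b). For (a), let $V$ be spanned by cocycles representing a basis of the cohomology of $X$, with $e$ among them. This is possible unless $e=\m_{1,0}(x)$ for some $x$. In that case $X$ is acyclic, and we let $V$ be spanned by $e$ and $x$.
\end{proof}

Thus $\simeq$ is an equivalence relation. The same proofs work without units, on omitting every mention of $e$.

\begin{rmk}\label{strictfails}
Some hypothesis is needed in (b), although the Whitehead theorem quoted in \cite[Section 2.1]{Am} has none. Let $X$ have basis $e,x,y$ in degrees $0,1,2$, with $\m_1(x)=y$, $\m_0=T^{(1,0)}y$, and no products other than those with $e$. The projection $X\to\KK$ is a strict quasi-isomorphism. There is no strict homomorphism $\KK\to X$, because it would have to send $0$ to $\m_0$.
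\end{rmk}

\section{Tensor product of filtered \Ai-algebras}

\subsection{The algebra $End_A$}

Let $N=A[1]\otimes\Br A$ be the span of the nonempty words, a right comodule over $\Br A$. We identify a map $\rho:N\to A[1]$ with the comodule endomorphism $\tilde\rho(x)=\sum_{x'\neq\es}\rho(x')x''$. The operator $\nabla x=\delta x-\m_0x$, where $\m_0x$ is a concatenation, is a coderivation of the comodule $N$. So the comodule endomorphisms form a filtered dg-algebra under composition, with $d=[\nabla,\cdot\,]$ and $W=\nabla^2$. Explicitly,
\begin{equation}\label{End}
(d\rho)(x)=\m(\tilde\rho x)-(-1)^{|\rho|}\rho(\nabla x),\qquad W(x)=-\m(\m_0x).
\end{equation}

Let $End_A$ be the subspace of those $\rho$ with $\rho(uev)=0$ whenever $u\neq\es$. It is closed under composition, and it contains the identity and the coefficients of $W$. It is preserved by $d$: by \eqref{unit} and \eqref{deltaunit}, the two terms of $(d\rho)(uev)$ are $\mp(-1)^{|\rho|+\|u\|}\ep(v)\rho(u)$. Formulas \eqref{End} are those of \cite[Section 3.1]{Am}, and as there we define $A\otimes_\infty B=End_A\otimes End_B$.

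\begin{lem}\label{yoneda}
Set $Y(\es)=0$ and $Y(u)(x)=\m(ux)$ for $u\neq\es$. Then $Y:A\to End_A$ is a strict quasi-isomorphism, and $P(\rho)=(-1)^{|\rho|}\rho(e)$ is a left inverse and a homotopy inverse of $Y_{1,0}$.
\end{lem}
\begin{proof}
By \eqref{unit}, $Y$ takes values in $End_A$ and is unital. Applying $\m$ to
$$\delta(ux)=(\delta u)x+(-1)^{\|u\|}u\,\nabla x+\sum_{u''\neq\es}(-1)^{\|u'\|}u'\,\widetilde{Y(u'')}x$$
gives zero, and this is equation \eqref{MC} for $Y$, evaluated on $u$ and then on $x$.

Now pass to constant terms. We have $PY_{1,0}=id$ by \eqref{unit}. Put $(H\rho)(x)=(-1)^{|\rho|}\rho(ex)$. Substituting $\delta(ex)=x-e\,\delta x$ in \eqref{End} gives $dH+Hd=id-Y_{1,0}P$.
\end{proof}

\subsection{Pairings}

Let $\cC=\Br A\otimes\Br B$. A word of $\cC$ is a tensor $u\otimes v$ of two words. It is degenerate if it contains $e_A$ or $e_B$ and has total length at least two. We abbreviate $\es\otimes\es$, $a\otimes\es$ and $\es\otimes b$ to $\es$, $a$ and $b$.

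\begin{defn}
A \emph{pairing} of $A$ and $B$ into a filtered dg-algebra $D$ is a twisting cochain $\tau:\cC\to D$ which kills degenerate words and has $\tau(e_A)=\tau(e_B)=1$. By \eqref{MC}, its constant term $\bar\tau$ restricts to chain maps on $A$ and on $B$, so that
$$\kappa_\tau:A\otimes B\lto D,\qquad\kappa_\tau(a\otimes b)=\bar\tau(a)\bar\tau(b)$$
is a chain map. We call $\tau$ a \emph{K\"unneth pairing} if $\kappa_\tau$ is a quasi-isomorphism.
\end{defn}

For example, homomorphisms $f:A\to D$ and $g:B\to D'$ to filtered dg-algebras give a pairing into $D\otimes D'$,
\begin{equation}\label{product}
\tau(u\otimes v)=\ep(v)\,f(u)\otimes1+\ep(u)\,1\otimes g(v).
\end{equation}
Indeed, the two summands anticommute under convolution, so \eqref{MC} for $\tau$ is the sum of the equations for $f$ and $g$. Here $\kappa_\tau=f_{1,0}\otimes g_{1,0}$, so $\tau$ is a K\"unneth pairing if $f$ and $g$ are quasi-isomorphisms.

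\begin{lem}\label{universal}
There is a strict pairing $\iota$ into a filtered dg-algebra $U$ with the following property. Every strict pairing $\tau$ into $D$ has the form $F_\tau\circ\iota$, for an algebra map $F_\tau:U\to D$ that preserves $d$ and $W$. In particular $F_\tau$ is a strict homomorphism, and $(F_\tau)_{1,0}\circ\kappa_\iota=\kappa_\tau$.
\end{lem}
\begin{proof}
Let $\Omega$ be the free algebra on symbols $[w]$ of degree $\|w\|+1$, linear in $w\in\ker\ep\subset\cC$. Put $[\es]=0$ and $\iota(w)=[w]$. We define $W$ and the derivation $d$ so that \eqref{MC} holds:
$$W=-[\delta\es],\qquad d[w]=-[\delta w]-\sum(-1)^{\|w'\|}[w'][w'']\quad(w\neq\es).$$
Applying $\partial$ to \eqref{MC} and using \eqref{dd} gives $(dW)\ep+d^2\iota=W\iota-\iota W$. At $\es$ this says $dW=0$, and at the other words it says that $d^2=[W,\cdot\,]$ on generators. So $\Omega$ is a filtered dg-algebra.

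Let $I$ be the ideal generated by $[e_A]-1$, $[e_B]-1$ and the symbols of degenerate words. To see that $d$ preserves $I$, it suffices by symmetry to show that $d[w]\in I$ for $w=uev\otimes z$. By \eqref{deltaunit},
$$[\delta w]\equiv\ep(u)[v\otimes z]-(-1)^{\|u\|}\ep(v)[u\otimes z]\pmod I .$$
In a product $[w'][w'']$, the factor containing the displayed $e$ lies in $I$ unless it is $[e]$. The remaining terms of the quadratic sum are $-\ep(u)[v\otimes z]+(-1)^{\|u\|}\ep(v)[u\otimes z]$ modulo $I$, and they cancel $[\delta w]$. We take $U=\Omega/I$ and $F_\tau[w]=\tau(w)$.
\end{proof}

The next statement is the heart of the paper.

\begin{prop}\label{kunneth}
The universal pairing $\iota$ is a K\"unneth pairing.
\end{prop}
\begin{proof}
Only constant terms are involved. Choose graded complements $\bar A$ and $\bar B$ of the units, and identify them with the complexes $A/\KK e$ and $B/\KK e$. Then $U$ is the free algebra on the symbols of nonempty words with letters in $\bar A$ and $\bar B$. Filter $U$ by the total number of letters, and $A\otimes B$ by the number of factors lying in $\bar A$ or $\bar B$. These increasing filtrations are exhaustive and bounded below, and they are respected by the differentials and by $\kappa_\iota$. So it is enough to consider the associated graded complexes. There the operations $\m_{k,0}$ with $k\geq2$ disappear. What remains of $d$ is the differential of the letters and the splitting of one bracket into two.

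Consider the monomials $[w_1]\cdots[w_k]$ with $p$ letters from $\bar A$ and $q$ letters from $\bar B$. Such a monomial is specified by its two sequences of letters and by the chain
$$(0,0)=x_0<x_1<\dots<x_k=(p,q)$$
in the product order on $\mathbb N^2$, where $x_i$ counts the letters of each kind in $w_1,\dots,w_i$. Treat each bracket as a symbol of degree one, and move the letters to the right by the Koszul rule. This identifies the span of these monomials with the tensor product of complexes
$$L_{p,q}\otimes\bar A[1]^{\otimes p}\otimes\bar B[1]^{\otimes q}.$$
Here $L_{p,q}$ has the chains as a basis. Its differential inserts one point in all possible ways, with sign $(-1)^i$ for a point between $x_{i-1}$ and $x_i$. Thus for $(p,q)\neq(0,0)$ it is, up to a shift and an overall sign, the augmented cochain complex of the order complex of the poset
$$S=\{x:(0,0)<x<(p,q)\}.$$

Suppose $p\geq2$. Then $x\mapsto x\vee(1,0)$ is an order-preserving map of $S$ to itself, and
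$$x\leq x\vee(1,0)\geq(1,0).$$
Order-preserving maps $f\leq g$ induce homotopic maps of order complexes \cite[Section 1]{Qui}. Hence $S$ is contractible and $L_{p,q}$ is acyclic. The same holds if $q\geq2$.

Four cases remain. The complexes $L_{0,0}$, $L_{1,0}$ and $L_{0,1}$ are one-dimensional, and correspond to the monomials $1$, $[a]$ and $[b]$. For $(p,q)=(1,1)$ the poset consists of two incomparable points. So the cohomology of $L_{1,1}$ is one-dimensional, and is generated by the chain corresponding to $[a][b]$. These four types of monomials are exactly the images under $\kappa_\iota$ of the four summands of $(\KK e\oplus\bar A)\otimes(\KK e\oplus\bar B)$.
\end{proof}

\begin{thm}\label{recognition}
If $\tau$ is a K\"unneth pairing of $A$ and $B$ into $D$, there is a quasi-isomorphism $A\otimes_\infty B\to D$. It can be taken strict if $\tau$ is strict.
\end{thm}
\begin{proof}
If $\tau$ is not strict, put $b=\tau(\es)$. Then $\tau-b\ep$ is a strict K\"unneth pairing into $D^b$, and there is a quasi-isomorphism $D^b\to D$. So we may assume $\tau$ is strict. Let $\sigma$ be the pairing \eqref{product} built from the maps $Y$ for $A$ and $B$. By Lemma \ref{universal} and Proposition \ref{kunneth}, both arrows in
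$$A\otimes_\infty B\xleftarrow{\ F_\sigma\ }U\xrightarrow{\ F_\tau\ }D$$
are strict quasi-isomorphisms.

To reverse the first arrow, apply Proposition \ref{invert}(b) with $V=\kappa_\iota(A\otimes B)$. Since $\kappa_\sigma=Y_{1,0}\otimes Y_{1,0}$ is injective, both $\kappa_\iota$ and $(F_\sigma)_{1,0}|_V$ are injective, and $V\subset U$ is a quasi-isomorphism. Moreover $V$ contains $1$ and the coefficients of $\m_0^U=[\m_0^A]+[\m_0^B]$.
\end{proof}

\subsection{Properties of the tensor product}

Theorem \ref{recognition}, applied to \eqref{product}, shows that any dg-models compute the tensor product.

\begin{cor}\label{models}
If $A\simeq D$ and $B\simeq D'$ for filtered dg-algebras $D$ and $D'$, then $A\otimes_\infty B\simeq D\otimes D'$.\qed
\end{cor}

\begin{proof}[Proof of Theorem \ref{main1}, parts 1--4]
For part 1, take $D=End_{A_2}$ and $D'=End_{B_2}$ as models of $A_1$ and $B_1$. For part 2, take $D=End_A$ and $D'=\KK$. Part 3 is the symmetry of the tensor product of dg-algebras. For part 4, note that $B\otimes_\infty C$ and $A\otimes_\infty B$ are already dg-algebras. So the corollary identifies both sides with $End_A\otimes End_B\otimes End_C$.
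\end{proof}

\section{Comparison with diagonals}

In this section algebras are flat. As in \cite{MS}, we impose no condition on units for the products defined by diagonals or for the maps between them.

Let $\mathcal A_\infty$ be the dg-operad of flat \Ai-algebras, generated by operations $m_n$ of degree $2-n$ for $n\geq2$. A \emph{diagonal} is a morphism of dg-operads $\Gamma:\mathcal A_\infty\to\mathcal A_\infty\otimes\mathcal A_\infty$ with $\Gamma(m_2)=m_2\otimes m_2$. The algebra $A\otimes_\Gamma B$ is $A\otimes B$ with the tensor product differential and the operations $\Gamma(m_n)$. By definition, $\otimes_{SU}$ is $\otimes_\Gamma$ for the diagonal constructed in \cite{MS}. Two properties are immediate for any $\Gamma$.
\begin{itemize}
\item[(i)] The tensor product of two naive quasi-isomorphisms is a naive quasi-isomorphism. Indeed, naive maps commute with all operations, and the K\"unneth formula applies.
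\item[(ii)] For dg-algebras, $D\otimes_\Gamma D'=D\otimes D'$. Indeed, the elements of $\mathcal A_\infty$ of nonzero degree act by zero on $D$ and $D'$, so $\Gamma(m_n)$ acts by zero for $n\geq3$.
\end{itemize}
It therefore suffices to connect $A$ to $End_A$ by naive maps.

\begin{lem}\label{path}
For $A$ flat and unital, there are a flat \Ai-algebra $M_A$ and naive quasi-isomorphisms $A\leftarrow M_A\to End_A$.
\end{lem}
\begin{proof}
Write $D=End_A$, which has $W=0$, and let $M_A[1]=A[1]\oplus D[1]\oplus D$. The first projection induces a coalgebra map $\alpha:\Br M_A\to\Br A$. The other two give maps $\sigma,\pi:\Br M_A\to D$ of degrees $1$ and $0$, supported on words of length one. Put $\theta=Y\alpha$ and $g=\ep+\pi$. We define a coderivation $\delta$ of $\Br M_A$ by
$$\alpha\delta=\delta\alpha,\qquad\partial\sigma=-\sigma*\sigma,\qquad\partial g=g*\sigma-\theta*g .$$
These equations prescribe exactly the three components of $\pr\delta$, and all three vanish on $\es$. The first equation gives $\alpha\delta^2=0$ and $\partial\theta=-\theta*\theta$. The second gives $\partial^2\sigma=0$. From the third, omitting the symbol $*$, we get
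$$\partial^2g=(g\sigma-\theta g)\sigma-g\sigma^2+\theta^2g+\theta(g\sigma-\theta g)=0 .$$
By \eqref{dd}, all three components of $\pr\delta^2$ vanish, so $\delta^2=0$.

The first two equations say that the projections to $A$ and $D$ are naive homomorphisms. The third component of $\m_1(a,b,c)$ is $dc+Y(a)-b$. So the kernels of these projections are, up to shift and sign, the cones of $id_D$ and of $Y_{1,0}$. Both are acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}, part 5]
By (i) and (ii) we have quasi-isomorphisms
$$A\otimes_\Gamma B\longleftarrow M_A\otimes_\Gamma M_B\lto End_A\otimes_\Gamma End_B=A\otimes_\infty B .$$
Either arrow can be reversed by Proposition \ref{invert}(a).
\end{proof}

\section{Criterion for the tensor product}

Following \cite[Definition 5.1]{Am}, a filtered \Ai-algebra $A$ is a \emph{subalgebra} of $C$ if $A\subset C$, the units agree, and $\m^C$ restricts to $\m^A$ on nonempty words. For subalgebras $A$ and $B$, let
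$$\Sh:\Br A\otimes\Br B\lto\Br C$$
send $u\otimes v$ to the sum, with Koszul signs, of all shuffles of $u$ and $v$. This is the coalgebra map with projection $\ep(v)\pr(u)+\ep(u)\pr(v)$.

\begin{proof}[Proof of Theorem \ref{main2}]
The hypotheses on the operations of $C$ say that
$$\m^C\Sh(u\otimes v)=\ep(v)\,\m^A(u)+\ep(u)\,\m^B(v)$$
for all words $u$ and $v$. The two sides are the projections of $\delta\circ\Sh$ and $\Sh\circ\delta$, which are coderivations along $\Sh$. Hence $\Sh$ commutes with $\delta$. It also sends degenerate words to sums of degenerate words. Therefore $\tau=Y\circ\Sh$ is a strict pairing of $A$ and $B$ into $End_C$. With $P$ as in Lemma \ref{yoneda},
$$P\kappa_\tau(a\otimes b)=(-1)^{|a|+|b|}\,\m_{2,0}\big(a,\m_{2,0}(b,e)\big)=K(a\otimes b).$$
So $\tau$ is a K\"unneth pairing, and Theorem \ref{recognition} gives a strict quasi-isomorphism $A\otimes_\infty B\to End_C$. We compose it with a strict left inverse of $Y:C\to End_C$, which exists by Lemma \ref{retract}.
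\end{proof}

\begin{rmk}\label{compare}
Let us check that Theorem \ref{main2} contains \cite[Theorem 1.2]{Am}. Condition (b) of \cite[Definition 5.2]{Am} is $\m_0^C=\m_0^A+\m_0^B$. Condition (a) says that $\m^C_{k,\beta}$ vanishes on words mixing letters of $A$ and $B$ unless $(k,\beta)=(2,0)$, and that
$$\m^C_{2,0}(a,b)+(-1)^{\|a\|\|b\|}\m^C_{2,0}(b,a)=0 .$$
Summing over shuffles gives our second hypothesis. Letters common to $A$ and $B$ cause no ambiguity. The injectivity of $K$ assumed in \cite{Am} makes them multiples of $e$, and for words containing $e$ our hypothesis follows from \eqref{unit}.
\end{rmk}

\end{document}
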